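\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bKR}{\mathbb{KR}}
\newcommand{\bGW}{\mathbb{GW}}
\newcommand{\bGR}{\mathbb{GR}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\top}{\mathrm{top}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
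\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{subremark}{Remark}[equation]
\newtheorem*{notation}{Notation}

\begin{document}
\title[Algebraic and topological Witt groups]
{Algebraic and topological Witt groups in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-projective variety $V$ of dimension $d$ over $\R$, we place the map $W(V)\to WR(V_\top)$ in a long exact sequence whose third term is the Tate cohomology of relative $K$-theory. We show that the cokernel of this map is killed by $2^{d-f(d)}$, where $f$ is the Radon--Hurwitz function. This is optimal in every dimension if forms may take values in a line bundle. For the kernel we obtain a bound which is optimal for $d\le5$, and within a factor of $2$ of optimal for all $d$.
\end{abstract}
\maketitle

Let $V$ be a variety over $\R$, and let $X=V_\top$ be its space of complex points, with the action of $G=\mathrm{Gal}(\C/\R)$. Karoubi, Schlichting and Weibel \cite{KSW} defined a topological Witt group $WR(X)$ and a comparison map $\theta:W(V)\to WR(X)$. For a smooth geometrically connected projective surface with real points, Karoubi and Weibel \cite[Thm.\,8.7]{KW} found an exact sequence
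\[
0\to(\Z/2)^{\rho_0}\to W(V)\xrightarrow{\theta}WR(X)\to\Delta\oplus(S_t/S_a)\to0 .
\]
Here $\rho_0$ is the rank of the cokernel of $c_1:\Pic(V)\to\bH^2_G(X,\Z(1))$, the group $\Delta$ comes from a differential in the Bredon spectral sequence, and $S_a\subseteq S_t$ are the images of the algebraic and topological signatures. They left open whether $S_a$ and $S_t$ can differ. In dimension $d$, the kernel and cokernel of $\theta$ are known to be killed by $4\cdot16^{\lceil(d-2)/8\rceil}$, with some improvements for small $d$; see \cite[\S8]{KSW}.

Our first goal is an exact sequence valid for every $V$, smooth or not, and for Witt groups with any shift $i$ and any twisting line bundle $L$. It reads
\[
\cdots\to N^{i-1}\to W^i(V,L)\xrightarrow{\theta}WR^i(X,L)\to N^i\to\cdots,
\]
where $N^*$ is the Tate cohomology of duality acting on the cofiber of the map from algebraic to connective topological $K$-theory (Theorem \ref{sequence}). For surfaces it shows that $\theta:W(V)\to WR(X)$ is always onto, so $S_a=S_t$ (Theorem \ref{surfaces}).

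Our second and main goal is to find out how large the kernel and cokernel of $\theta:W(V,L)\to WR(X,L)$ can be in dimension $d\ge2$. Let $f(n)$ be the number of integers $0<j\le n$ with $j\equiv0,1,2,4\pmod 8$, and set $e(n)=n-f(n)$. We prove (Theorems \ref{cokernel} and \ref{kernel}) that
\[
2^{e(d)}\cdot\operatorname{coker}\theta=0
\qquad\text{and}\qquad
2^{e(d+1)}\cdot\ker\theta=0 .
\]
The bounds are multiplied by $16$ when $d$ increases by $8$. They begin as follows.
\[
\begin{array}{c|ccccccccc}
d&2&3&4&5&6&7&8&9&10\\ \hline
\text{cokernel}&1&2&2&4&8&16&16&16&16\\
\text{kernel}&2&2&4&8&16&16&16&16&32
\end{array}
\]

The bound for the cokernel is attained in every dimension, already by $S_t/S_a$ (Theorem \ref{sharp}). The bundle $L$ can be taken trivial unless $d\equiv6,7\pmod8$; in those two cases we determine the optimal untwisted bound only up to a factor of $2$. Our extremal varieties are smooth for $d\equiv0,1,2,4\pmod8$ and reducible otherwise. Smooth untwisted examples always come within a factor of $2$.

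The bound for the kernel is attained for $d\le5$, and half of it is attained for every $d$ (Example \ref{small} and Theorem \ref{half}). We do not decide between the two remaining values for $d\ge6$. When $d\equiv2,4,5,6\pmod8$, Theorem \ref{kernel} shows that an element of the larger order must keep that order over a function field of $V$.

The idea of multiplying a Witt class into the range where algebraic and topological $K$-theory agree comes from \cite[\S8]{KSW}. To make it sharp, we use Landweber's equivariant maps of spheres \cite{La} and study the highest degree in which the two theories differ. For complex surfaces, the shifted comparison maps were analyzed by Zibrowius \cite{Zi}. Twisted and shifted Witt groups of smooth real surfaces are computed by Lerbet \cite{Le}. Benoist and Lerbet \cite{BL} study exponents for a different map, the signature on unramified Witt groups and $\mathbf I$-cohomology.

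Section \ref{sec:rel} sets up relative $K$-theory, and Section \ref{sec:seq} derives the exact sequence. Section \ref{sec:fields} treats function fields, and the upper bounds follow in Section \ref{sec:bounds}. Sections \ref{sec:coker} and \ref{sec:ker} contain the examples.

\begin{notation}
A variety is a reduced quasi-projective $\R$-scheme. The sphere in $\R(1)^p\times\R^q$ is $S^{p,q}$, and $\bH_G^*$ is Borel cohomology. We write $C$ for the group of order $2$ which acts by duality, and $\sigma$ for its sign representation. For a spectrum $E$, we write $E/m$ for its reduction modulo $m$ and $\widehat E$ for its $2$-completion. The form $\pf{t_1,\dots,t_n}$ is $\bigotimes\langle1,-t_j\rangle$.
\end{notation}

\section{Relative $K$-theory}\label{sec:rel}

Fix a variety $V$ of dimension $d$ and a line bundle $L$. Duality means $\mathrm{Hom}(-,L)$, and we usually drop $L$ from the notation. Schlichting's spectra $GW^{[i]}(V)$ \cite{Sch} are $4$-periodic in $i$. They are related to the connective spectrum $K(V)$ by the Bott sequences
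\begin{equation}\label{Bott}
GW^{[i-1]}\xrightarrow{F}K\xrightarrow{H}GW^{[i]}\xrightarrow{a}\Sigma GW^{[i-1]} .
\end{equation}
There are analogous sequences for the non-connective spectra $\bGW^{[i]}(V)$ and $\bK(V)$, and for the topological spectra $\bGR^{[i]}(X)$ and $\bKR(X)$. The comparison maps respect these sequences and products; see \cite[\S1]{KSW}. The groups $W^i(V)$ and $WR^i(X)$ are the cokernels of $H$ on $\pi_0$. For trivial $L$ we have $GR_0(X)=KO_G(X)$, and $H$ is realification \cite[Thm.\,2.2]{KSW}.

A unit $t$ on $V$ has a class $[t]\in GW_1^{[1]}(V,\cO)$, given by the triple $(\cO,\langle1\rangle,\langle t\rangle)$; see \cite[\S10]{KW}. Up to signs, which will not matter, $F[t]=\{t\}$ and $a[t]=1-\langle t\rangle$.

For a spectrum $E$ with $C$-action, set $E^{[i]}=S^{i-i\sigma}\wedge E$. This multiplies the action on $\pi_*E$ by $(-1)^i$. The cofiber sequence $C_+\to S^0\to S^\sigma$ gives Bott sequences for the spectra $(E^{[i]})^{hC}$, and inverting $a$ gives the Tate spectrum
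\[
E^{tC}=\operatorname{colim}_j\Sigma^j(E^{[-j]})^{hC}.
\]
The natural maps $GW^{[i]}\to(K^{[i]})^{hC}$ respect Bott sequences \cite[\S7]{Sch}.

We rely on the following known results.

\begin{theorem}\label{known}
Let $m$ be a power of $2$.
\begin{enumerate}
\item[(a)] $\pi_j(\bK(V)/m)\to\pi_j(\bKR(X)/m)$ is bijective for $j\ge d-1$ and injective for $j=d-2$.
\item[(b)] The maps from $GW^{[i]}$, $\bGW^{[i]}$ and $\bGR^{[i]}$ to the homotopy fixed points of $K^{[i]}$, $\bK^{[i]}$ and $\bKR^{[i]}$ are equivalences modulo $m$.
\item[(c)] $W^i(V)[1/2]\to WR^i(X)[1/2]$ is an isomorphism for all $i$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Thm.\,3.1]{KSW}. Part (b) is \cite[Thm.\,2.2]{BKSO}, \cite[Thm.\,8.14]{Sch} and \cite[\S5]{KSW}; by \eqref{Bott}, one shift implies all others. Part (c) is the extension of Brumfiel's theorem in \cite[\S\S6--7]{KSW}. The statements in \cite{KSW} are untwisted. The twisted ones follow by Mayer--Vietoris for a cover trivializing $L$. For (c), note that after inverting $2$ the Witt groups are natural summands of the Grothendieck--Witt groups.

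\begin{definition}
Let $\bT=\bT(V)$ and $\bD^{[i]}$ be the cofibers of $\bK(V)\to\bKR(X)$ and $\bGW^{[i]}(V)\to\bGR^{[i]}(X)$. Let $kr$ be the connective cover of $\bKR(X)$, and let $T$ be the cofiber of $K(V)\to kr$. These functors are extended to function fields by taking colimits over open subvarieties.
\end{definition}

The spectrum $T$ is connective, and $\pi_jT\to\pi_j\bT$ is bijective for $j\ge1$ and injective for $j=0$. By Theorem \ref{known}(a), $\bT/m$ has no homotopy above degree $d-2$. The same is then true of $T/m$ if $d\ge2$. By Theorem \ref{known}(b), the forgetful map induces an isomorphism
\begin{equation}\label{top}
\pi_{d-2}(\bD^{[i]}/m)\cong\pi_{d-2}(\bT^{[i]}/m)^C .
\end{equation}

\begin{lemma}\label{generic}
The map $\pi_{d-2}(\bT(V)/m)\to\bigoplus_k\pi_{d-2}(\bT(k)/m)$ is injective, where $k$ runs over the function fields of the $d$-dimensional components of $V$.
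\end{lemma}

\begin{proof}
The spectrum $\bKR(X)/m$ is $K(1)$-local, and bounded above spectra are $K(1)$-acyclic. So $\bT/m$ is the cofiber of $\bK/m\to L_{K(1)}\bK/m$, which is an exact functor of $\bK/m$.

Choose a resolution $V'\to V$, an isomorphism outside a nowhere dense closed subvariety $Z$ with preimage $Z'$. Since $\bK/m$ satisfies cdh descent \cite{We,Ha}, the maps $\bT(V)/m\to\bT(V')/m$ and $\bT(Z)/m\to\bT(Z')/m$ have the same fiber. Now remove from $V'$ a closed subset of dimension $<d$, leaving $U$. By localization and d\'evissage, the fiber of $\bT(V')/m\to\bT(U)/m$ is an iterated extension of spectra $\bT(Y)/m$ with $Y$ smooth of dimension $<d$. Neither fiber has homotopy above degree $d-3$. Pass to the colimit over $U$.
\end{proof}

\section{An exact sequence}\label{sec:seq}

Landweber's theorem \cite[Thm.\,2.2]{La} (see also \cite[Cor.\,1.2]{GI}) provides, for each $n\ge1$, a stable $C$-map
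\[
u_n:S^{n\sigma}\to S^0
\]
of degree $2^{e(n+3)}$ on fixed points. Explicitly, for $n=8j+r$ this degree is $2^{4j+1}$ if $r=0$, it is $2^{4j+r}$ if $1\le r\le4$, and it is $2^{4j+4}$ if $5\le r\le7$. The underlying class $\bar u_n\in\pi_n^s$ has finite order. The restriction of $u_n$ to $S^0$ is an element of the Burnside ring, congruent to $2^{e(n+3)}$ modulo the free orbit. Hence it acts as $2^{e(n+3)}$ on every $\pi_*E^{tC}$.

\begin{lemma}\label{tate}
Let $E$ be a connective spectrum with $C$-action, and let $n\ge0$. If $\pi_j(E/2)=0$ for $j>n$, then $2^{e(n+3)}$ kills $\pi_*E^{tC}$.
\end{lemma}

\begin{proof}
Completion does not change $E^{tC}$, so we may assume $E=\widehat E$. Then the homotopy of $E$ lies in degrees $0,\dots,n$, and $\pi_nE$ is torsionfree. If $n=0$, we get ordinary Tate cohomology, which is killed by $2$.

Let $n\ge1$. Since $S^{n\sigma}\wedge E$ is $n$-connective, the space of maps from it to $E$ is the discrete group $\mathrm{Hom}(\pi_0E,\pi_nE)$. So a map of spectra with $C$-action $S^{n\sigma}\wedge E\to E$ is null if it is zero on $\pi_n$. This applies to $u_n\wedge E$, because $\bar u_n$ has finite order. Now restrict to $S^0\wedge E$.
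\end{proof}

\begin{theorem}\label{sequence}
Let $V$ be a variety of dimension $d\ge2$ with a line bundle $L$, and set $N^i=\pi_{-i}T^{tC}$. There is a $4$-periodic exact sequence
\[
\cdots\to N^{i-1}\xrightarrow{\partial}W^i(V,L)\xrightarrow{\theta}WR^i(X,L)\to N^i\to\cdots .
\]
The groups $N^i$ are killed by $2^{e(d+1)}$, and there is a spectral sequence $\widehat H^p(C,\pi_qT)\Rightarrow N^{p-q}$ concentrated in the rows $0\le q\le d-2$.
\end{theorem}

\begin{proof}
The exponent is given by Lemma \ref{tate} with $n=d-2$. The spectral sequence comes from the Postnikov tower of $T$, as $\pi_qT$ is uniquely $2$-divisible for $q>d-2$.

Let $gr^{[i]}$ be the homotopy pullback of
\[
\bGR^{[i]}\to(\bKR^{[i]})^{hC}\leftarrow(kr^{[i]})^{hC}.
\]
It agrees with $\bGR^{[i]}$ in degrees $\ge0$, and it has Bott sequences with middle term $kr$. It receives a map from $GW^{[i]}$, whose cofiber we call $D^{[i]}$. Inverting $a$ gives a cofiber sequence
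\[
GW[a^{-1}]\to gr[a^{-1}]\to D[a^{-1}].
\]
Since $K$, $kr$ and $T$ are connective, in each theory $a$ is onto in source degree $0$ and bijective in negative source degrees. So $\pi_{-i}$ of the first two spectra is $W^i(V)$ and $WR^i(X)$.

By Theorem \ref{known}(b), $D^{[i]}\to(T^{[i]})^{hC}$ is an equivalence modulo $2$, and hence so is $D[a^{-1}]\to T^{tC}$. The source of the latter map has $2$-primary torsion homotopy by Theorem \ref{known}(c), and so does the target by Lemma \ref{tate}. Therefore it is an equivalence.
\end{proof}

\section{Function fields}\label{sec:fields}

In this section, $k$ is a function field of transcendence degree $d$ over $\R$, and $\tr$ is the transfer from $k'=k\otimes_\R\C$. Write $H^p(k)$ for Galois cohomology with coefficients $\Z/2$, and set $\omega=(-1)\in H^1(k)$. We use the isomorphisms $K^M_p/2\cong H^p\cong I^p/I^{p+1}$ of \cite{Vo,OVV}, which respect transfers, and the exact sequence
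\begin{equation}\label{gysin}
H^p(k)\to H^p(k')\xrightarrow{\tr}H^p(k)\xrightarrow{\omega}H^{p+1}(k).
\end{equation}
As $H^p(k')=0$ for $p>d$, multiplication by $\omega$ is injective on $H^p(k)$ in that range. Let $\beta\in\pi_2KU$ be the Bott element.

\begin{lemma}\label{transfers}
For $m=2^\nu$, every element of $\pi_{d-2}(\bT(k)/m)$ is the image of a class $\tr(s\beta^{-1})\in KR_{d-2}(k)$ with $s\in K_d^M(k')$.
\end{lemma}

\begin{proof}
These classes are integral, so by induction on $\nu$ we may assume $m=2$. For a smooth affine model $U$ of $k$, we have $\bKR(U_\top)=KU(U_\top)^{hG}$ by \cite[Thm.\,1.1]{KW03}. The Postnikov filtration of $KU/2$ gives, in the colimit over $U$, a spectral sequence
\begin{equation}\label{ss}
H^p(k)\,\beta^q\ \Rightarrow\ KR_{2q-p}(k;\Z/2),\qquad q\in\Z .
\end{equation}
Its differentials raise $p$ by $2r+1$ and $q$ by $r$. Classes of filtration $p>d+2$ vanish. Indeed, they restrict to zero on $U_\top\times S^{3,0}$, whose quotient by $G$ has the homotopy type of a complex of dimension $\le d+2$. This restriction is injective because $\eta^3=0$ in $KO_*$ \cite[(3.8)]{At}.

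The motivic spectral sequence for $K_*(k;\Z/2)$ \cite{FS} maps to \eqref{ss}, since the $q$th stage of the motivic filtration of $K/2$ has $2q$-connective \'etale stalks. By the Beilinson--Lichtenbaum theorem \cite{Vo}, its initial page maps isomorphically onto the part $p\le q$. The complementary part $p>q$ is preserved by the differentials. By induction, each later motivic page also maps isomorphically onto the part $p\le q$. Hence $K_*(k;\Z/2)\to KR_*(k;\Z/2)$ is injective. Moreover, its cokernel $\pi_{d-2}(\bT(k)/2)$ in degree $d-2$ is represented by classes of filtration $\ge d$.

In degree $d-2$, such a class has leading term $x\beta^{d-1}$ with $x\in H^d(k)$, or $x\beta^d$ with $x\in H^{d+2}(k)$. For a point, $d_3(\beta^j)=\omega^3\beta^{j+1}$ when $j=-1,-2$. The sequence \eqref{ss} is a module over $K^M_*(k)$, and a symbol of length $p$ acts through $H^p(k)\beta^p$. So in both cases $\omega^3x=0$, and hence $\omega x=0$. In the second case $x=0$. In the first case $x=\tr(s)$ by \eqref{gysin}, and subtracting $\tr(s\beta^{-1})$ puts us in the second case.
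\end{proof}

Let $\delta$ be the composite of the Bockstein, the boundary map and inversion of $a$:
\[
\delta:\pi_{d-2}(\bD^{[d]}(k)/2)\to\pi_{d-3}\bD^{[d]}(k)\to GW^{[d]}_{d-4}(k)\to W^4(k)=W(k).
\]

\begin{proposition}\label{key}
Let $V$ be a variety of dimension $d$.
\begin{enumerate}
\item[(a)] Duality acts on $\pi_{d-2}(\bT(V)/2^\nu)$ as $(-1)^{d-1}$.
\item[(b)] The map $\delta:\pi_{d-2}(\bD^{[d]}(V)/2)\to\bigoplus_kW(k,L)$ is injective.
\item[(c)] The map $GR^{[d]}_{d-2}(X;\Z/2)\to\pi_{d-2}(\bT(V)/2)$ induced by $F$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (c) follows from (b), since the boundary map kills classes coming from $GR$. For (a) and (b), Lemma \ref{generic} and \eqref{top} let us replace $V$ by a field $k$, where $L$ is trivial. Duality commutes with $\tr$ and changes the sign of $\beta$ and of each $\{t\}$. So (a) follows from Lemma \ref{transfers}.

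For (b), first consider $k=\C$. Here $\bGR=KO$ and $\pi_{-3}(KO/2)=0$, while $GW_{-4}(\C)=W(\C)=\Z/2$. So there is a class $c_0\in\pi_{-2}(\bD^{[0]}(\C)/2)$ with $\delta(c_0)=\langle1\rangle$. By \eqref{top}, $F(c_0)$ is nonzero, so it is $\beta^{-1}$.

In general, let $c\in\pi_{d-2}(\bD^{[d]}(k)/2)$. Write $F(c)=\tr(s\beta^{-1})$, where $s=\sum\{t_1,\dots,t_d\}$. By \eqref{top} again,
\[
c=\sum\tr\bigl([t_1]\cdots[t_d]\,c_0\bigr),
\qquad\text{so}\qquad
\delta(c)=\sum\tr\pf{t_1,\dots,t_d}.
\]
If $\delta(c)=0$, then $\tr(s)=0$ in $H^d(k)$. By \eqref{gysin}, $s$ is congruent modulo $2$ to an element $s_0$ of $K_d^M(k)$. Then $F(c)=s_0\tr(\beta^{-1})=0$, because $KO_{-2}=0$. Hence $c=0$.
\end{proof}

\section{Upper bounds}\label{sec:bounds}

From now on, kernels and cokernels refer to the unshifted map $\theta:W(V,L)\to WR(X,L)$.

\begin{theorem}\label{surfaces}
If $\dim V=2$, then $\theta$ is onto. If $V$ is also smooth, there is an exact sequence
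\[
0\to(\Z/2)^{\rho_0}\to W(V,L)\to WR(X,L)\to0 .
\]
\end{theorem}

\begin{proof}
The group $P=\pi_0T=KR(X)/K_0(V)$ is finitely generated and has no $2$-torsion, and $N^i=\widehat H^i(C,P)$. The Chern character identifies $KR(X)\otimes\Q$ with $\bigoplus_{j\le2}\bH_G^{2j}(X,\Q(j))$. The summands $j=0,2$ are spanned by structure sheaves of connected components and of smooth closed points. So $P$ has rank $\rho_0$, and $C$ acts on $P\otimes\Q$ as $-1$. Therefore $N^0=0$ and $N^{-1}=(\Z/2)^{\rho_0}$.

If $V$ is smooth, then $\pi_0T=\pi_0\bT$. So $\pi_0(D^{[2]}/2)$ injects into $\pi_0(\bD^{[2]}/2)$, and $\delta$ is injective on it. The Bockstein maps this group onto $\pi_{-1}D^{[2]}=N^3\cong N^{-1}$, and $\delta$ factors through this surjection followed by $\partial$. Hence $\partial$ is injective on $N^{-1}$.
\end{proof}

Now suppose that $d\ge4$, and set $n=d-3$. The spectrum $\widehat T$ has no homotopy above degree $n+1$. The group $\pi_{n+1}\widehat T=\lim\pi_{d-2}(\bT/2^\nu)$ is torsionfree, and $C$ acts on it as $(-1)^{d-1}$ by Proposition \ref{key}(a). Since $\widehat D^{[i]}=(\widehat T^{[i]})^{hC}$, we have exact sequences
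\begin{equation}\label{two}
0\to H^1(C,\pi_{n+1}\widehat T^{[i]})\to\pi_n\widehat D^{[i]}\xrightarrow{F}\pi_n\widehat T .
\end{equation}
Multiplication by $u_n$ maps $\pi_0\widehat D^{[i]}$ to $\pi_n\widehat D^{[i+n]}$. Both groups map to $N^i$, where $u_n$ acts as $2^{e(n+3)}=2^{e(d)}$.

\begin{theorem}\label{cokernel}
If $\dim V=d\ge2$, the cokernel of $\theta$ is killed by $2^{e(d)}$.
\end{theorem}

\begin{proof}
For $d=2$ use Theorem \ref{surfaces}. For $d=3$ use Theorem \ref{sequence}, as $e(3)=e(4)$. Let $d\ge4$, and let $z\in GR_0(X)$ have image $\bar z$ in $\pi_0\widehat D^{[0]}$. By Theorem \ref{sequence}, it is enough to prove that $u_n\bar z=0$.

The group $C$ acts on $\pi_{n+1}\widehat T^{[n]}$ as $(-1)^{n+d-1}=1$. As that group is torsionfree, the left term of \eqref{two} vanishes for $i=n$. So we must show that $\bar u_nF(z)\in KR_n(X)$ maps to zero in $\pi_nT=\pi_n\bT$.

The class $\bar u_n$ acts on $KR_*(X)$ through a torsion element of $KO_n$. That element is zero unless $n=8j+r$ with $r\in\{1,2\}$. In that case it is $0$ or $\eta^rb^j$, where $b$ generates $KO_8$. Lift $b$ to $GR_8(\pt)=KO_8\otimes RO(G)$, and let $\tilde\eta\in\pi_2(S^0/2)$ have Bockstein $\eta$. Since $r-1\equiv d\pmod4$, we can form
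\[
z'=[-1]^{r-1}\,\tilde\eta\,b^jz\ \in\ GR^{[d]}_{d-2}(X;\Z/2).
\]
By Proposition \ref{key}(c), $F(z')$ maps to zero in $\pi_{d-2}(\bT/2)$. As $F[-1]=\eta$, the Bockstein of $F(z')$ is $\eta^rb^jF(z)$. This class therefore maps to zero in $\pi_n\bT$.
\end{proof}

\begin{theorem}\label{kernel}
If $\dim V=d\ge2$, the kernel of $\theta$ is killed by $2^{e(d+1)}$. If $d\ge3$, the subgroup $2^{e(d)}\ker\theta$ injects into $\bigoplus_kW(k,L)$, where $k$ runs over the function fields of the $d$-dimensional components.
\end{theorem}

\begin{proof}
The first assertion is part of Theorem \ref{sequence}, and it implies the second for $d=3$. Let $d\ge4$ and $x\in\ker\theta$. Then $x$ comes from $N^{-1}$, and hence from some $y\in\pi_0\widehat D^{[-1]}$. Since $n-1\equiv d\pmod4$, the class $u_ny$ lies in $\pi_n\widehat D^{[d]}$.

This class has finite order, by \eqref{two}. So it is the Bockstein of an element of $\pi_{d-2}(D^{[d]}/2^\nu)=\pi_{d-2}(\bD^{[d]}/2^\nu)$ for some $\nu$. By \eqref{top} and Proposition \ref{key}(a), that group consists of elements fixed by $-1$. Thus $2u_ny=0$, and $u_ny$ is the Bockstein of some $c\in\pi_{d-2}(\bD^{[d]}/2)$.

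The image of $2^{e(d)}x$ in $\bigoplus W(k,L)$ is then $\delta(c)$. If it vanishes, then $c=0$ by Proposition \ref{key}(b). Hence $u_ny=0$ and $2^{e(d)}x=0$.
\end{proof}

\section{Large cokernels}\label{sec:coker}

By Adams \cite{Ad}, the class $1-[\R(1)]$ has order $2^{f(n-1)}$ in $KO_G(S^{n,0})=KO(\R\bP^{n-1})$. So there is a class $z_n\in\widetilde{KO}_G(S^{n,1})$ whose signature is $2^{f(n-1)+1}$ at the fixed point other than the basepoint. We pull it back along
\[
(\Gm^n)_\top\simeq(S^{1,1})^n\to S^{n,1},
\]
using $1$ as basepoint of $S^{1,1}$. The signature of $z_n$ is then supported on the negative orthant of $(\R^\times)^n$.

\begin{example}\label{torus}
For smooth $Y$ we have $W^i(Y\times\Gm)=W^i(Y)\oplus W^i(Y)\langle t\rangle$; see \cite{BG}. Hence $W(\Gm^n)$ is free abelian on the products of the $\langle t_j\rangle$, and the signature is injective on it. A class whose signature is supported on the negative orthant equals $c\pf{t_1,\dots,t_n}$ for an integer $c$, and its signature there is $2^nc$. So the order of $z_n$ in $S_t/S_a$ is $2^{e(n-1)}$. In particular, $S_a\ne S_t$ for $\Gm^4$.
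\end{example}

\begin{subremark}
The proof of Theorem \ref{sequence} gives the exponent $2^{e(\ell+1)}$ whenever $\ell\ge2$ and $\bT/2$ has no homotopy above degree $\ell-2$; compare the Lichtenbaum--Quillen dimension of \cite{AE}. In this form it is optimal for every $\ell$. Indeed, $\bT(\R)/2$ has no homotopy above degree $-4$, so $\Gm^{\ell+2}$ satisfies the hypothesis.
\end{subremark}

The torus misses the bound of Theorem \ref{cokernel} by a factor of $2$ when $d\equiv3,5,6,7\pmod8$. We recover this factor by attaching a component with no real points, over which $z_n$ extends but few algebraic classes do.

For $m=1,2,3$, let $Y_m\subset\bA^m$ be the hypersurface defined by
\[
x^2+1,\qquad x^2+y^2+1,\qquad z^2+P(x,y),
\]
respectively. Here $P$ is a positive sextic with algebraically independent coefficients. By Colliot-Th\'el\`ene \cite{CT}, $P$ is not a sum of three squares in $\R(x,y)$; equivalently, $\R(Y_3)$ has level $4$. Thus $\langle1\rangle$ has order $2^m$ in $W(\R(Y_m))$, and
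\begin{equation}\label{order}
\pf{t_1,\dots,t_n}\text{ has order }2^m\text{ in }W\bigl(\R(Y_m)(t_1,\dots,t_n)\bigr).
\end{equation}
Each $Y_m$ is smooth and affine with no real points. So $(Y_m)_\top/G$ has the homotopy type of a complex of dimension $\le m-1$, and there is a $G$-map $(Y_m)_\top\to S^{m,0}$.

\begin{lemma}\label{hyperbolic}
Suppose that $n\equiv2\pmod8$ and $m=1$, or that $n\equiv3,4\pmod8$ and $m\le3$. Then
\[
H:\widetilde{KR}(S^{m,0}_+\wedge S^{n,1})\to\widetilde{KO}_G(S^{m,0}_+\wedge S^{n,1})
\]
is onto.
\end{lemma}

\begin{proof}
The map $H$ is $KO_G$-linear, so the Thom isomorphism for $\R(1)^8$ reduces us to $n\le4$. For $n=2$ we get the surjection $\pi_2KU\to\pi_2KO$.

In the other cases we argue as in \cite[Thm.\,9.7]{KW}. Apart from the basepoint, the space has only free cells, of dimensions between $3$ and $6$. In the Atiyah--Hirzebruch spectral sequence, only $H^4$ contributes to $\widetilde{KO}_G$. The map $\pi_4KU\to\pi_4KO$ is an isomorphism. The term $H^4$ for $KR$ supports no differential, since the first possible target is $H^7=0$.
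\end{proof}

\begin{theorem}\label{sharp}
For every $d\ge2$ there are a variety $V$ of dimension $d$ and a line bundle $L$, trivial over $V(\R)$, such that $S_t/S_a$ has an element of order $2^{e(d)}$. Hence $\operatorname{coker}\theta$ has exponent exactly $2^{e(d)}$. If $d\not\equiv6,7\pmod8$, one can take $L=\cO$.
\end{theorem}

\begin{proof}
Let $n\le d$ be the largest integer congruent to $0,1,2$ or $4$ modulo $8$, and set $m=d-n$. Then $m\le3$, and $z_n$ has signature $2^{f(d)}$. If $m=0$, use Example \ref{torus}. Otherwise Lemma \ref{hyperbolic} applies. Set
\[
V_1=\bA^m\times\Gm^n,\qquad V_0=Y_m\times\Gm^n,\qquad V_2=V_0\times\bP^1 .
\]
Let $V$ be the union of $V_1\times\{\infty\}$ and $V_2$ in $V_1\times\bP^1$. The two components have dimension $d$ and meet along $V_0$. Let $L=\cO(1)$, trivialized over $\infty$.

By Lemma \ref{hyperbolic}, the restriction of $z_n$ to $V_0$ is a hyperbolic class $H(y)$. The class $y$ extends to $V_2$, so $H(y)$ extends to an $L$-valued class on $V_2$. By Mayer--Vietoris, $z_n$ extends from $V_1$ to a class $z\in GR_0(V_\top,L)$.

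Suppose that $x\in W(V,L)$ has the same signature as $Mz$, for an integer $M$. By homotopy invariance and Example \ref{torus},
\[
x|_{V_1}=c\pf{t_1,\dots,t_n},\qquad 2^nc=2^{f(d)}M .
\]
For a field $K$ of characteristic $0$ we have $W(\bP^1_K,\cO(1))=0$, because in a form on $\bigoplus\cO(n_j)$ the summands with $n_j\ge1$ span a Lagrangian. Hence $x$ vanishes at the generic point of $V_0$. By \eqref{order}, $2^m$ divides $c$, so $2^{d-f(d)}$ divides $M$. With Theorem \ref{cokernel}, this proves the first two assertions.

\smallskip\noindent{\it Trivial $L$.}
It remains to remove the twist when $m=1$. Then $V_0$ is the complex torus of rank $n$. Let $Z$ be the complex conic bundle $t_1x_1^2+vx_2^2=x_3^2$ over the torus with coordinates $(t_1,v)$. The divisor $Z_0=\{x_1=0\}$ is a torus with coordinates $(t_1,t_2)$, where $t_2=x_3/x_2$ and $v=t_2^2$. Replace $V_2$ by $Z\times\Gm^{n-2}$, glued to $V_1$ along $V_0=Z_0\times\Gm^{n-2}$. The result is quasi-projective, since $V_1$ is affine and $\cO_Z(1)$ is trivial on $Z_0$. We check the two steps which involved $V_2$.

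First, $y$ extends to $V_2$. It comes from $\widetilde{KU}(S^n)$, so it is a product $(1-\xi)y'$, where $\xi$ is a complex line bundle on $Z_0(\C)$ and $y'$ comes from $\Gm^{n-2}$. It suffices to extend $\xi$. The pair $(Z(\C),Z_0(\C))$ retracts onto an oriented $S^2$-bundle $J$ over $S^1\times S^1$, together with a double section $J_0$. Modulo $2$, the class dual to $J_0$ is $w_2$ of the vertical tangent bundle. This is the pullback of the Brauer class $(t_1)\cup(v)$, which is nonzero by the Gysin sequence. As $H_*(J,\Z)$ is torsionfree, some class in $H^2(J,\Z)$ has odd degree on $J_0$. The class of the base has degree $2$ on $J_0$. So $H^2(J,\Z)\to H^2(J_0,\Z)$ is onto, and $\xi$ extends.

Second, $c$ is even. Let $K=\C(t_1,v,t_3,\dots,t_n)$. On the generic conic over $K$, the divisor $V_0$ is an anticanonical point with residue field $K(t_2)$. Choose a differential with a simple pole there and no other zero or pole. Its residue has trace $0$, so it lies in $K^\times t_2$. The residue theorem for Witt groups \cite{GHKS} says that the transfers of the residues of a differential-valued form sum to zero. Applied to $x$ times this differential, it gives
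\[
0=\tr_{K(t_2)/K}\bigl(c\,\langle t_2\rangle\pf{t_1,\dots,t_n}\bigr)=c\pf{t_1,v,t_3,\dots,t_n}
\]
in $W(K)$. Hence $c$ is even.
\end{proof}

\begin{subremark}
The canonical class of a curve appears as an obstruction to extending Witt classes in work of Parimala and Scharlau \cite{PS}. The conic above uses the same phenomenon.
\end{subremark}

\section{Large kernels}\label{sec:ker}

\begin{example}\label{small}
The bound $2^{e(d+1)}$ is attained by smooth varieties for $d\le5$, with $L=\cO$. For $d=2$, take any surface with $\rho_0>0$. For $d=3,4,5$, take $V=Y_m\times\Gm^3$ with $m=d-2=e(d+1)$. The class $\pf{t_1,t_2,t_3}$ has order divisible by $2^m$, by \eqref{order}. Its image under $\theta$ is pulled back from $S^{m,0}_+\wedge S^{3,1}$, so it vanishes by Lemma \ref{hyperbolic}.
\end{example}

\begin{theorem}\label{half}
For every $d\ge6$ there is an affine variety $V$ of dimension $d$ such that the kernel of $W(V)\to WR(X)$ contains a generically trivial element of order $2^{e(d+1)-1}$.
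\end{theorem}

\begin{proof}
Let $\Gamma$ be the circle group $x^2+y^2=1$, so that $\Gamma_\top\simeq S^1$ with trivial action. Set $B=\Gamma^3\times\Gm^{d-4}$, with torus coordinates $t_2,\dots,t_{d-3}$, and $A=B\times\Gm$, with last coordinate $t_1$. Take $z_{d-6}$ in the variables $t_4,\dots,t_{d-3}$, where $z_0=1$. The class $[t_1][t_2][t_3]z_{d-6}$ lies in $GR_3^{[3]}(\Gm^{d-3})$. Through the collapse $(S^1)^3\to S^3$, it defines a class $z\in GR_0^{[3]}(A_\top)$. This class vanishes on $t_1=1$. Let $z_-\in GR_0^{[3]}(B_\top)$ be its restriction to $t_1=-1$.

\smallskip\noindent{\it The variety.}
By Theorem \ref{sequence}, there is an $r\ge1$ such that $2^rz_-$ is the sum of a hyperbolic class and the image of some $w\in GW_0^{[3]}(B)$. Multiply this relation by $1-\langle-1\rangle=\pm a[-1]$, which kills hyperbolic classes. We have $(1+\langle-1\rangle)z_-=HF(z_-)$, and $2F(z_-)=0$ because $2\{-1\}=0$. So, with $q=2^{r+1}$ and $\gamma=\pm[-1]w\in GW_1(B)$, the class $a\gamma$ maps to $qz_-$.

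Let $p:B\to B$ raise the first $\Gamma$-coordinate to the power $q$, and set $g_\pm=(p,\pm1):B\to A$. Attach $B\times\bA^1$ to $A$ by $g_-$ over $0$ and by $g_+$ over $1$. These maps are finite, so the pushout $V$ is an affine variety of dimension $d$. For $E=GW^{[i]}$ or $\bGR^{[i]}$, there is a natural map from $E(V)$ to the fiber of
\[
g_-^*-g_+^*:E(A)\to E(B).
\]
It is an equivalence in the topological case. Write $\partial'$ for the boundary map into this fiber.

Represent $\gamma$ by an isometry of a free hyperbolic form on $B$. Patch the free hyperbolic forms on $A$ and $B\times\bA^1$, using $\gamma$ over $0$ and the identity over $1$, and subtract the free hyperbolic form on $V$. This gives $x\in GW_0(V)$, mapping to $\pm\partial'\gamma$ and trivial on both components of $V$. Since $(g_-^*-g_+^*)z=p^*z_-=qz_-$, the topological image of $ax$ is $\pm\partial'(qz_-)=0$. By \eqref{Bott}, the Witt class of $x$ lies in $\ker\theta$.

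\smallskip\noindent{\it The order of $x$.}
The stable splitting of the top cell of $(S^1)^3$ gives a homomorphism
\[
s:GR_0^{[3]}(\Gamma^3_\top)\to GR_3^{[3]}(\pt)\xrightarrow{a^3}GR_0(\pt)\xrightarrow{\text{signature}}\Z .
\]
It kills hyperbolic classes, and its values lie in $8\Z$. To see the latter, recall that $C$ acts trivially on $\bKR(\pt)=KO$. So the image of $a^3$ vanishes in $KO(\R\bP^2)$, where $\langle-1\rangle$ becomes the tautological line bundle. It therefore consists of multiples of $4(1-\langle-1\rangle)$.

Define $\lambda:WR^3(B_\top)\to\Z$ by
\[
\lambda(y)=\sum_{\epsilon\in\{\pm1\}^{d-4}}\Bigl(\prod_j\epsilon_j\Bigr)\,s\bigl(y|_{\Gamma^3\times\epsilon}\bigr).
\]
Then $\lambda(p^*y)=q\lambda(y)$. By the decomposition in Example \ref{torus}, $\lambda$ maps $W^3(B)$ into $8\cdot2^{d-4}\Z$. Also $\lambda(z_-)=\pm8$ if $d=6$, and $\lambda(z_-)=\pm2^{f(d-7)+4}$ if $d\ge7$. In both cases $\lambda(z_-)=\pm2^{f(d+1)}$.

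Suppose that $Mx=0$ in $W(V)$. Then $\partial'(M\gamma)$ vanishes after inverting $a$. Hence there are $y_0,y_1\in W^3(B)$ with
\[
M\,a\gamma=(g_-^*-g_+^*)(y_0+\langle t_1\rangle y_1)=-2p^*y_1
\]
in $W^3(B)$. Applying $\lambda$ gives $Mq\,2^{f(d+1)}\in q\,2^d\Z$. So $M$ is divisible by $2^{d-f(d+1)}=2^{e(d+1)-1}$. By Theorem \ref{kernel}, either $x$ or $2x$ has the required order.
\end{proof}

\begin{subremark}
If $d\equiv2,4,5,6\pmod8$, then $e(d+1)-1=e(d)$. For such $d\ge6$, Theorems \ref{kernel} and \ref{half} show that $2^{e(d)}$ is the optimal exponent for the generically trivial part of $\ker\theta$.
\end{subremark}

\end{document}
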